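\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Symplectic fillings of quotient surface singularities\\
via rulings with at most three sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bhupal and Ono that every
symplectic filling of the link of a quotient surface singularity
deforms to a divisor complement in an iterated blow-up of $\C P^2$ or
$\C P^1\times\C P^1$. Finiteness of the deformation types of minimal
fillings follows. The proof involves no cuspidal curves and no earlier
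classification of fillings.
\end{abstract}


\section{Introduction}

Let $\G\subset U(2)$ be a nontrivial finite group acting freely on
$S^3$. Every quotient surface singularity has the form $\C^2/\G$ for
such a group. Its link $S^3/\G$ carries the contact structure given by
the complex tangencies. The resolutions and the Milnor fibres of the
singularity are symplectic fillings of this contact manifold, and one
would like to describe all of its fillings.

This was done by McDuff \cite{M} and Lisca \cite{L} for cyclic groups,
by Ohta and Ono \cite{OO2} for subgroups of $SU(2)$, and by Bhupal and
Ono \cite{BO} in general. The proof in \cite{BO} modifies a
compactifying divisor until it contains a cuspidal curve, applies the
classification in \cite{OO2}, and analyses four kinds of non-cyclic
configurations separately. The identification of minimal fillings with
Milnor fibres in \cite{PPSU} builds on that analysis. When the central
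curve of the resolution has self-intersection at most $-4$, one can
instead use line arrangements, as Starkston \cite{S} and Choi and Park
\cite{CP} do. Li and Mak \cite{LM} prove finiteness up to
diffeomorphism for divisor caps whose boundary has finite fundamental
group. The work closest to ours is that of Li and Ning \cite{LN}, who
deform any connected symplectic divisor $D$ with
$[\omega]\cdot(K+D)<0$ to a K\"ahler one, $K$ being the canonical
class. Their reduction of such divisors uses Zhang's cone theorem, log
Calabi--Yau pairs and an enumeration of the configurations with
$b_2\leq2$. Our purpose is to give a direct proof of the Bhupal--Ono
theorem, in the following form.

\begin{theorem}\label{thm:main}
Every symplectic filling of the link of $\C^2/\G$ is symplectic
deformation equivalent to the complement of a regular neighbourhood of
a divisor $D$ in an iterated blow-up $Z$ of $\C P^2$ or
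$\C P^1\times\C P^1$. Here $Z$ is K\"ahler, $D$ is holomorphic, and
the weighted dual graph of $D$ is that of the compactifying divisor
$D_\G$ of Section~\ref{sec:3}. For each $\G$, the minimal fillings fall
into finitely many deformation types.
\end{theorem}

The proof rests on two observations. First, a reducible fibre of a
ruling contains at least two $(-1)$-curves, counted with multiplicity.
It can therefore be contracted while three disjoint sections are kept
disjoint. Second, if the compactifying divisor contains no fibre to
begin with, a curve of least degree in a suitable half-space is a
$(-1)$-curve meeting the divisor at most once, and contracting such
curves produces a fibre. No distinction between the dihedral,
tetrahedral, octahedral and icosahedral groups is needed.
Section~\ref{sec:5} describes the pairs $(Z,D)$ by a procedure that
yields all minimal fillings in finitely many steps. We do not
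retabulate the lists of \cite{BO}.


\section{Preliminaries}\label{sec:2}

As in \cite{M,L,OO2,BO}, we close up a filling with a neighbourhood of
a divisor and study the resulting pair. This section fixes terminology
and collects the general facts that are needed for this.

Let $(Z,\omega)$ be a closed connected symplectic $4$-manifold with
canonical class $K$, and let $J$ be any compatible almost complex
structure. A {\em $J$-curve} is a closed, reduced, irreducible
$J$-holomorphic curve. A {\em $J$-cycle} is a finite sum of $J$-curves
with positive integer coefficients. A homology class is {\em effective}
if it is zero or is represented by a $J$-cycle. Nonzero effective
classes have positive area, and distinct $J$-curves intersect
positively. By the adjunction formula, a $J$-curve $G$ has
\[
g(G):=1+\tfrac12(G^2+K\cdot G)\in\Z_{\geq0},
\]
and $g(G)=0$ exactly when $G$ is an embedded sphere. A
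{\em $(-1)$-curve} is an embedded symplectic sphere of square $-1$. We
use three well-known theorems.

\begin{theorem}[McDuff \cite{M}; see also \cite{W}]\label{thm:McDuff}
Let $H$ be an embedded $J$-holomorphic sphere with $H^2\geq0$. Then
every point of $Z$ lies on a connected $J$-cycle homologous to $H$. If
$H^2=0$ and all such cycles are embedded spheres, then they are the
fibres of a smooth fibration of $Z$.
\end{theorem}

\begin{theorem}[Liu \cite{Liu}, Ohta--Ono \cite{OO}]\label{thm:Liu}
If $K\cdot[\omega]<0$, then $Z$ is obtained from $\C P^2$ or from an
$S^2$-bundle over a surface by blowing up zero or more times.
\end{theorem}

\begin{theorem}[Taubes \cite{T}, with wall crossing \cite{KM,LL}]
\label{thm:RR}
Suppose that $Z$ is simply connected and $b^+(Z)=1$. If
$e\in H_2(Z;\Z)$ satisfies $e\cdot(e-K)\geq0$, then $e$ or $K-e$ is
effective.
\end{theorem}

A {\em pair} $(Z,D)$ consists of $(Z,\omega)$ and a connected union
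$D=\bigcup D_i$ of embedded symplectic spheres that meet
$\omega$-orthogonally. We also write $D$ for the class $\sum D_i$. Two
pairs are {\em equivalent} if they are joined by a smooth family of
pairs. On a pair we always take $J$ to make $D$ holomorphic and to be
generic on $Z\setminus D$. Transversality \cite[Chapter~2]{W} then
gives
\begin{equation}\label{eq:generic}
G^2\geq-1\quad\text{for every embedded $J$-holomorphic sphere }
G\not\subset D.
\end{equation}
If $v_i$ is the valency of $D_i$ in the dual graph, then
\begin{equation}\label{eq:valency}
(K+D)\cdot D_i=v_i-2.
\end{equation}

The {\em strata} of a pair are $Z\setminus D$, the components with their
nodes removed, and the individual nodes. We blow up a pair using a
small Darboux ball in which $D$ is a union of complex coordinate axes.
The new divisor is the proper transform of $D$, to which we may add the
exceptional curve if the centre lies on $D$. The following facts are
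standard; see \cite[\S7.1]{MS} and \cite[\S2.1]{LN}.

\begin{lemma}\label{lem:blow}
\begin{enumerate}[\rm (1)]
\item Blow-ups of equivalent pairs in corresponding strata, with the
same choice of new divisor, are equivalent. For a K\"ahler pair they
are represented by the complex blow-up with a K\"ahler form.
\item Let $E\neq D$ be a $J$-holomorphic $(-1)$-curve, possibly a
component of $D$. Suppose that it meets at most two other components of
$D$, each with intersection number one, and at different points. Then
$(Z,D)$ is equivalent to a blow-up of a pair, with exceptional curve
$E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The strata are connected, and Moser's argument provides balls of the
required kind along any path of centres and forms. Two such balls with
the same centre become isotopic after shrinking, up to exchanging the
axes, and shrinking the ball deforms the blow-up. A K\"ahler form can be
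made flat near the centre by cutting off the terms of order at least
three in a local potential. The ball can then be chosen holomorphic.

(2) If $E\not\subset D$, make it orthogonal to $D$ by a small isotopy
\cite[Lemma~2.3]{G}. Identify a neighbourhood of $E$ with one of the
zero section of $\mathcal O(-1)$, placing the intersection points at $0$
and $\infty$. The other branches of $D$ are tangent to fibres, and they
coincide with fibres near $E$ after a $C^1$-small isotopy. Now replace
$E$ by a ball.
\end{proof}

Blowing down $E$ identifies the new second homology group with
$E^\perp$. It sends a class $x$ to $x'=x+(x\cdot E)E$, and $K'$ is the
new canonical class. Thus
\begin{equation}\label{eq:down}
x'\cdot y'=x\cdot y+(x\cdot E)(y\cdot E).
\end{equation}

A {\em filling} of a contact manifold $(M,\xi)$ is a compact connected
symplectic manifold $(X,\omega)$ with oriented boundary $M$ and
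$\omega|_\xi>0$. It is {\em strong} if $\omega|_M$ has a primitive that
is a contact form for $\xi$, and {\em minimal} if it contains no
$(-1)$-curve. A {\em deformation} is a smooth family of fillings. By
Gray's theorem it preserves the contact boundary. It also preserves
minimality, because $(-1)$-curves persist along generic paths of almost
complex structures for which the boundary is pseudoconvex \cite{M}.

\begin{remark}\label{rem:strong}
Let $M$ be a rational homology sphere. Write $\omega|_M=d\lambda$ and
$\xi=\ker\alpha$, and attach the collar
$([0,R]\times M,\,d(\lambda+r\alpha))$. For large $R$ the form
$\alpha+\lambda/R$ is a contact form close to $\alpha$, so the filling
deforms to a strong one \cite{OO1}. The construction works in families.
Hence deformation equivalent strong fillings are also joined by a family
of strong fillings.
\end{remark}

To pass from pairs back to fillings, we use a variant of a construction
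of McLean \cite{McL}; see also \cite{LM}.

\begin{lemma}\label{lem:complement}
Let $(Z,D)$ be a pair, and fix $P=\sum z_iD_i$ with integers $z_i>0$ and
$P\cdot D_i>0$ for all $i$. Then $D$ has a regular neighbourhood whose
complement is a filling. Equivalent pairs give deformation equivalent
fillings, and the contact boundary depends only on the weighted dual
graph and the $z_i$.
\end{lemma}

\begin{proof}
Choose smooth complex line bundles $L_i$ with sections $s_i$ that cut
out the oriented surfaces $D_i$ transversally. In local trivialisations
$s_i$ is a function $w_i$, and at a node two of these functions form
complex coordinates. Call a $2$-form {\em positive along $D$} if it is
positive on the tangent planes of the $D_i$ and on all complex lines at
the nodes. By orthogonality, $\omega$ is positive along $D$.

Give $L=\bigotimes L_i^{z_i}$ a Hermitian metric and a unitary
connection whose curvature $\kappa=iF_\nabla$ is positive along $D$. To
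find one, first make $\kappa=\omega$ near the nodes. Then correct it by
exact forms supported away from the nodes, which is possible because
$\int_{D_i}\kappa=2\pi P\cdot D_i>0$. Put $s=\prod s_i^{z_i}$ and
$\rho=-\log|s|$. On $Z\setminus D$ we have
\[
\zeta:=\nabla s/s=-(d\rho+i\alpha)
\]
for a real $1$-form $\alpha$ with $d\alpha=\kappa$. Near a point of $D$,
the form $\zeta$ differs by a bounded form from $\sum z_i\,dw_i/w_i$,
where the sum is over the components through that point. So, as we
approach $D$, the oriented planes $\ker\zeta$ accumulate only at tangent
planes of the $D_i$ and at complex lines at the nodes. Both $\kappa$ and
$\omega$ are therefore positive on $\ker\zeta$ near $D$. For large $c$
this says that $\alpha$ is a contact form on $\{\rho=c\}$ and that
$\{\rho\leq c\}$ is a filling.

The argument is uniform in compact families. Any two sets of choices are
joined by a path: $(L_i,s_i)$ is unique up to homotopy by the tubular
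neighbourhood theorem, and the conditions on the metric and the
connection are convex. Finally, the contact boundary does not depend on
$\omega$, and it is determined by a neighbourhood of $D$, which is the
plumbing given by the graph.
\end{proof}

We call this filling the {\em complement} of the pair.


\section{Quotient singularities}\label{sec:3}

We recall the usual projective compactification
$\overline V=V\sqcup D_\G$ of $V=\C^2/\G$; see \cite{P} and
\cite[\S3]{PPSU}. It is smooth along $D_\G$, which is a tree of smooth
rational curves. The divisors used in \cite{BO} differ from $D_\G$ only
by blow-ups and blow-downs inside the divisor.

\subsubsection*{\it 1. Cyclic quotient singularities}
Here $V$ is the toric surface of the cone spanned by $(0,1)$ and
$(n,-q)$, with $0<q<n$ coprime. Complete the fan by the rays $(-1,0)$
and $(0,-1)$, and minimally resolve the cone between $(0,-1)$ and
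$(n,-q)$. The first ray of this resolution is $(1,-1)$. Hence $D_\G$ is
a chain with self-intersection numbers
\[
0,\ -1,\ -c_1,\ \dots,\ -c_k,\qquad
\frac n{n-q}=[c_1,\dots,c_k].
\]

\subsubsection*{\it 2. Non-cyclic quotient singularities}
The image of the line at infinity in $\C P^2/\G$ passes through three
cyclic quotient points. Their orders satisfy
\begin{equation}\label{eq:platonic}
\frac1{n_1}+\frac1{n_2}+\frac1{n_3}>1.
\end{equation}
Resolving these points minimally gives a central curve $C$ with three
chains attached, of determinants $n_1,n_2,n_3$. One has $C^2=b-3$, where
$-b\leq-2$ is the square of the central curve in the minimal resolution
of $V$. If $b>3$, we blow up the intersection of $C$ with the third
chain until $C^2=0$. The result is $D_\G$. Thus $C^2=0$ if $b\geq3$, and
$C^2=-1$ if $b=2$.

\medskip
The boundary of an affine open set in a complete surface supports an
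effective ample divisor, provided that the surface is smooth along that
boundary (Goodman's theorem, \cite[Theorem~II.4.2]{H}). We fix such a
divisor $P=\sum z_iD_i$ on $\overline V$, with support $D_\G$. When
$b=2$ we also require
\begin{equation}\label{eq:negative}
P\cdot(K+D_\G)<0.
\end{equation}
To achieve this, add to $P$ a large and divisible multiple of the
pull-back $Q$ of the curve at infinity in $\C P^2/\G$. The divisor $Q$
is nef. It has coefficient $1$ on $C$ and $1/n_j$ on the tip of the
$j$th chain. Hence $Q\cdot(K+D_\G)=1-\sum1/n_j<0$ by
\eqref{eq:valency} and \eqref{eq:platonic}.

A pair is {\em of type $\G$} if its weighted dual graph is identified
with that of $D_\G$. We form its complement using the coefficients of
$P$.

\begin{lemma}\label{lem:cap}
Up to deformation, the fillings of the link of $V$ are exactly the
complements of the pairs $(Z,D)$ of type $\G$. If $b=2$, every filling
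arises from a pair with $Z$ simply connected and $b^+(Z)=1$.
\end{lemma}

\begin{proof}
Let $T$ be the compact $2$-torus in the cyclic case and the circle of
scalars otherwise. It acts on the two branches at any node of $D_\G$ by
different characters. This is clear in the toric case. In the other
case, equal characters would make the node a source or a sink of the
$\C^*$-action, whereas a general orbit runs from the origin to a general
point of $C$.

Give $\mathcal O(P)$ a positively curved metric by means of a projective
embedding. Average over $T$ to make $\rho=-\log|s|$ invariant, where $s$
is the section with divisor $P$. The curvature $\kappa$ is then an
invariant K\"ahler form away from the origin, so the nodes are
$\kappa$-orthogonal. For $x\neq0$, the function $t\mapsto\rho(e^tx)$ has
positive second derivative and is bounded as $t\to-\infty$, so its first
derivative is positive. The high level sets of $(1-u)\rho+u|x|^2$,
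$0\leq u\leq1$, are therefore smooth and strictly pseudoconvex. By
Gray's theorem, $Y=\{\rho\geq c\}\cup D_\G$ is a strong concave filling
of the link.

On $Y$ we may use these holomorphic data in
Lemma~\ref{lem:complement}, and then $\ker\zeta$ is the field of complex
tangencies. So the complement of any pair of type $\G$ fills the link.
Conversely, let $X$ be a filling, which we may assume to be strong by
Remark~\ref{rem:strong}. For large $N$ we can join $X$ to $(Y,N\kappa)$
by a piece of the symplectization. This gives a pair $(Z,D)$ of type
$\G$. Its complement deforms to $X$ by moving the boundary back through
the level sets of $\rho$ and through the symplectization.

Since the link is a rational homology sphere, $[\omega]=2\pi NP+\eta$,
where $\eta\in H^2(X;\R)$ does not depend on $N$. If $b=2$, then
$K\cdot P<0$ by \eqref{eq:negative}, so Theorem~\ref{thm:Liu} applies
for large $N$. In particular $b^+(Z)=1$. If $Z$ were ruled over a
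surface of positive genus, every sphere would have intersection number
zero with the fibre, and so would $P$. This is impossible, because
$P^2>0$ and so $P^\perp$ is negative definite. Hence $Z$ is simply
connected.
\end{proof}


\section{Compactification of symplectic fillings}\label{sec:4}

We shall blow down the pairs of Lemma~\ref{lem:cap} to the following
{\em standard pairs}, taken with their usual K\"ahler forms:
\begin{enumerate}[\rm (a)]
\item the one-point blow-up of $\C P^2$, with the exceptional curve and
one or more fibres of the ruling;
\item $\C P^1\times\C P^1$, with two or three horizontal lines and one
or more vertical lines.
\end{enumerate}

\subsection{Cyclic singularities and singularities with $b\geq3$}

We begin with the structure of a degenerate fibre. It is classical for
algebraic surfaces; for almost complex structures compare \cite{LZ}.

\begin{lemma}\label{lem:fibre}
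Let $H$ be an embedded $J$-holomorphic sphere with $H^2=0$, and let
$F=\sum m_iG_i$ be a connected $J$-cycle homologous to $H$. Then either
$F$ is an embedded sphere, or the following hold.
\begin{enumerate}[\rm (1)]
\item All $G_i^2<0$, and the multiplicities of the $(-1)$-curves in $F$
add up to at least $2$.
\item A $(-1)$-curve in $F$ meets at most two other components, each with
intersection number one, and at different points. If it has multiplicity
one, it meets only one.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H\cdot G_i\geq0$ and $H\cdot F=0$, we have $F\cdot G_i=0$ for all
$i$. Also $K\cdot F=-2$. If $F=mG$, then $G^2=0$ and $2g(G)-2=-2/m$, so
$m=1$ and $g(G)=0$. Otherwise, connectedness and $F\cdot G_i=0$ give
$G_i^2<0$. By adjunction, $K\cdot G_i\geq0$ unless $G_i$ is a
$(-1)$-curve, in which case $K\cdot G_i=-1$. This proves (1).

Consider the graph with $G_i\cdot G_j$ edges between $G_i$ and $G_j$ for
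$i\neq j$. We claim that it is a tree and that all $g(G_i)=0$. The
argument above used only the following numerical facts: the graph is
connected, $g(G_i)\in\Z_{\geq0}$, $F\cdot G_i=0$ and $K\cdot F=-2$. We
prove the claim for all such numerical data by induction on the number
of components, the case of one component being settled. Let $E$ be any
$(-1)$-curve in $F$, and put $e_i=E\cdot G_i$ for the other components.
Contracting $E$ formally by \eqref{eq:down} preserves the numerical
facts and gives
\[
g(G_i')=g(G_i)+\tfrac12e_i(e_i-1),\qquad
G_i'\cdot G_j'=G_i\cdot G_j+e_ie_j.
\]
By induction, $g(G_i)=0$ and $e_i\leq1$. A tree has no triangle and no
double edge. So $E$ has at most two neighbours, and if it has two they
are disjoint. The old graph thus arises from the new one by adding a
leaf or subdividing an edge. This proves the claim and the first part of
(2). The second part follows from $F\cdot E=0$.
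\end{proof}

Call a pair {\em ruled} if $D$ has a component $H$ with $H^2=0$ whose
neighbours $S_1,\dots,S_v$ are pairwise disjoint, have $S_j\cdot H=1$,
and satisfy one of the conditions
\[
v=1\text{ and }S_1^2=-1;\qquad
v=2\text{ and }S_1^2,S_2^2\leq0;\qquad v=3.
\]
A pair of type $\G$ is ruled if $\G$ is cyclic (with $v=1$) or if
$b\geq3$ (with $v=3$).

\begin{proposition}\label{prop:ruled}
A ruled pair is equivalent to an iterated blow-up of a standard pair.
\end{proposition}

\begin{proof}
{\em Contracting the fibres.} Put $S=\sum S_j$. Suppose that some
connected $J$-cycle $F$ homologous to $H$ is reducible. Then $F$
contains a $(-1)$-curve $E$ with $E\cdot S\leq1$, for otherwise
Lemma~\ref{lem:fibre}(1) would give
\[
3\geq F\cdot S\geq2\cdot2.
\]
If $v\leq2$, we make a more specific choice. Take an $S_j$ of largest
square. Since $F\cdot S_j=1$, the same count gives a $(-1)$-curve $E$ in
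$F$ that misses $S_j$, and again $E\cdot S\leq1$.

A component of $D$ other than the $S_j$ has intersection number zero
with $F$, so it is either a component of $F$ or disjoint from $F$. In
particular, $H$ is disjoint from $F$. If $E$ meets some $S_j$, then
$F\cdot S_j=1$ shows that $E$ has multiplicity one and that $S_j$ meets
no other component of $F$. By Lemma~\ref{lem:fibre}(2), $E$ therefore
satisfies the hypothesis of Lemma~\ref{lem:blow}(2). Blow it down. This
does not affect $H$, and the $S_j$ remain disjoint. Choose a new $J$ and
repeat.

Since $b_2$ decreases, the process stops. By Theorem~\ref{thm:McDuff} we
then have an $S^2$-bundle $\pi\colon Z\to S^2$, and $D$ consists of the
disjoint sections $S_j$ and some fibres. Two disjoint sections differ in
homology by a multiple of the fibre, so $S_i^2+S_j^2=0$. If $v=3$, all
three squares therefore vanish. If $v=2$, a square was raised only when
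it was the smaller of two squares with negative sum. So neither became
positive, and both vanish. If $v=1$, we still have $S_1^2=-1$.

{\em Identifying the result.} The fibres are Riemann spheres with $v$
marked points. The structure group of the bundle with its sections is
thus the affine group, $\C^*$ or the trivial group, for $v=1,2,3$
respectively. Such a bundle over $S^2$ is determined by $S_1^2$. Hence a
diffeomorphism preserving the fibration and all orientations identifies
$(Z,D)$ with a standard pair.

It remains to join our form $\omega_0$ to the K\"ahler form $\omega_1$,
and for this we use Thurston's trick \cite{Th}. Put
$\omega_t=(1-t)\omega_0+t\omega_1$, and let $\sigma$ be a positive area
form on the base. For every $N\geq0$, the form $\omega_t+N\pi^*\sigma$ is
positive on the fibres and on the $S_j$, and it makes the nodes of $D$
orthogonal. Its square is
\[
\omega_t^2+2N\,\omega_t\wedge\pi^*\sigma,
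\qquad\text{where }\omega_t\wedge\pi^*\sigma>0.
\]
So it is symplectic for all $N$ when $t=0,1$, and for all $t$ when $N$
is large. Increase $N$, move $t$ from $0$ to $1$, and decrease $N$ again.
\end{proof}

\subsection{Singularities with $b=2$}

In this subsection we consider pairs with the following property.
\begin{itemize}
\item[$(*)$] $Z$ is simply connected with $b^+(Z)=1$. The divisor $D$ is
a tree, one component $C$ has valency $3$ and square $-1$, and the
others have valency at most $2$. There is a divisor $P=\sum z_iD_i$ with
integers $z_i>0$ such that $P\cdot D_i>0$ for all $i$ and
$P\cdot(K+D)<0$.
\end{itemize}
When $b=2$, Lemma~\ref{lem:cap} provides such a pair for every filling.
Call $P\cdot e$ the {\em degree} of a class $e$. An effective class has
nonnegative integer degree, and adding $K+D$ lowers the degree.

What follows adapts the classical termination of adjunction, as used for
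open surfaces by Fujita, Miyanishi, Sugie and Russell \cite{F,MiS,R}.
The symplectic use of adjoint classes to find $(-1)$-curves with
$E\cdot D\leq1$ appears in Li and Ning \cite{LN}. The case $K+D+C=0$
below corresponds to their quasi-minimal pairs of the second kind; here
it is settled by a count of ranks.

\begin{lemma}\label{lem:adjoint}
Assume $(*)$. If $B$ is a $J$-curve and $K+D+B$ is not effective, then
$B$ is an embedded sphere and $B\cdot D\leq1$. In particular, $K+D+C$ is
effective.
\end{lemma}

\begin{proof}
None of the classes $K+B$, $-B$, $K+D+B$ and $-D-B$ is effective.
Theorem~\ref{thm:RR} for $e=K+B$ gives $(K+B)\cdot B<0$, so $g(B)=0$.
Since $D$ is a tree, $(K+D)\cdot D=-2$ by \eqref{eq:valency}. The same
theorem for $e=K+D+B$ now gives
\[
0>(K+D+B)\cdot(D+B)=2\,B\cdot D-4.
\]
The last assertion follows because $C\cdot D=2$.
\end{proof}

\begin{lemma}\label{lem:exceptional}
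Assume $(*)$, and suppose that all components of $D$ have negative
square. Then there is a $J$-holomorphic $(-1)$-curve $E$ with
$E\cdot D\leq1$.
\end{lemma}

\begin{proof}
A component of square $-1$ other than $C$ would do. So assume that
$D_i^2\leq-2$, that is, $K\cdot D_i\geq0$, for all $D_i\neq C$. We first
find a linear form $\phi$ on $H_2(Z;\Q)$ that is positive on some
$J$-curve and satisfies
\begin{equation}\label{eq:phi}
\phi(K+D)\geq0,\qquad \phi(D_i)\leq0\quad\text{for }D_i\neq C.
\end{equation}
If $K\cdot(K+D)\leq0$, take $\phi(e)=-K\cdot e$, for which $\phi(C)=1$.

Suppose that $K\cdot(K+D)\geq1$, and put $R=-(K+D)$. Then
\[
R\cdot(R-K)=2K\cdot(K+D)-2\geq0,
\]
and $K-R=2(K+D)-D$ has negative degree. So $R$ is effective by
Theorem~\ref{thm:RR}. As $R\cdot C=-1$, the class $R-C$ is effective
too. Its negative is effective by Lemma~\ref{lem:adjoint}, whence
$K+D+C=0$. By \eqref{eq:valency}, the three neighbours $A_j$ of $C$ now
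have valency one, so $D$ has just four components. On the other hand,
\[
10-b_2(Z)=K^2=(2C+A_1+A_2+A_3)^2=8+\textstyle\sum A_j^2\leq2.
\]
Hence some nonzero $\phi$ vanishes on every $D_i$, and it also vanishes
on $K+D=-C$. Choose an integral class $e$ with $\phi(e)>0$. For large
$N$, the class $e+NP$ is effective by Theorem~\ref{thm:RR}, because
$P^2>0$ and $K-e-NP$ has negative degree. So $\phi$ is positive on some
$J$-curve.

Now let $E$ have least degree among the $J$-curves on which $\phi$ is
positive. A class with $\phi>0$ and smaller degree than $E$ cannot be
effective, since $\phi$ would be positive on one of its components. By
\eqref{eq:phi}, this applies to $K+D+E$, and to $E-D_i$ for every
$D_i\neq C$. Lemma~\ref{lem:adjoint} shows that $E$ is an embedded
sphere with $E\cdot D\leq1$. In particular $E\neq C$. So
$E\not\subset D$ by \eqref{eq:phi}, and $E^2\geq-1$ by
\eqref{eq:generic}.

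Since $E\cdot D\leq1$, the curve $E$ misses some neighbour $A$ of $C$.
If $E^2\geq0$, Theorem~\ref{thm:McDuff} gives a $J$-cycle homologous to
$E$ through a point of $A$. This cycle must contain $A$, because
$E\cdot A=0$. But $E-A$ is not effective. Hence $E^2=-1$.
\end{proof}

\begin{proposition}\label{prop:two}
A pair satisfying $(*)$, all of whose components have negative square,
is equivalent to an iterated blow-up of a ruled pair.
\end{proposition}

\begin{proof}
The curve $E$ of Lemma~\ref{lem:exceptional} is disjoint from $D$, or
meets $D$ transversally at a single smooth point, or is a component of
valency at most two. Blow it down by Lemma~\ref{lem:blow}(2). The
divisor remains a tree, no valency increases, and each square increases
by at most one, so all squares are at most $0$. If $E\cdot C=1$, then
$C$ acquires square $0$ and has valency $2$ or $3$, so the new pair is
ruled.

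If $E\cdot C=0$, then $(*)$ persists. Indeed, \eqref{eq:down} gives
$P'\cdot D_i'\geq P\cdot D_i>0$ for $D_i\neq E$, and
\[
P'\cdot(K'+D')=P\cdot(K+D)+(P\cdot E)(D\cdot E-1)<0.
\]
We repeat the step as long as all squares are negative. Since $b_2$
decreases, we reach either a ruled pair, or a pair satisfying $(*)$ in
which all squares are at most $0$ and some component $H\neq C$ has
$H^2=0$. If $H$ has valency two, this pair is ruled. If $H$ has valency
one, then, as $K+D+C$ is effective,
\[
0\leq H\cdot(K+D+C)=-1+H\cdot C.
\]
So the neighbour of $H$ is the $(-1)$-curve $C$, and again the pair is
ruled.
\end{proof}


\section{Conclusion}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cap}, a filling $X$ deforms to the complement of a
pair of type $\G$. This pair is either ruled or satisfies the hypotheses
of Proposition~\ref{prop:two}. By Propositions~\ref{prop:ruled} and
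\ref{prop:two} and Lemma~\ref{lem:blow}(1), it is equivalent to a
K\"ahler pair $(Z,D)$ obtained from a standard pair by complex blow-ups.
By Lemma~\ref{lem:complement}, $X$ deforms to the complement of $(Z,D)$.

Suppose that $X$ is minimal. Then every centre of blow-up lies on the
current divisor, since the last centre that did not would leave a
$(-1)$-curve in $Z\setminus D$. The number $w(D)=-\sum D_i^2$ is
nonnegative for a standard pair, and it increases with each blow-up
centred on the divisor. So there are at most $w(D_\G)$ blow-ups. The
standard pair has no more components than $D_\G$, which leaves finitely
many possibilities for it up to equivalence. Each blow-up is determined
up to equivalence by a stratum and by whether the exceptional curve is
added to the divisor. Thus finitely many equivalence classes of pairs
occur, and hence finitely many deformation types of minimal fillings.
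\end{proof}

Together with Lemma~\ref{lem:cap}, the proof gives the following
description. Start from a standard pair and blow up repeatedly, deciding
at each centre on the divisor whether to add the exceptional curve.
Whenever the weighted graph of $D_\G$ results, the complement is a
filling of the link, and up to deformation every filling arises in this
way. The minimal fillings are among those obtained by at most $w(D_\G)$
blow-ups, all centred on the divisor. Different sequences of blow-ups
may give the same filling.

For example, the divisor $D_\G$ of the singularity $E_8$ consists of a
$(-1)$-curve meeting three curves of squares $-2,-3,-5$. To obtain it,
take two horizontal lines and one vertical line in
$\C P^1\times\C P^1$. Blow up three general points of one horizontal
line and five of the other. Then blow up a general point of the vertical
line, and a general point of the resulting exceptional curve $A$. The
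proper transforms of the three lines and of $A$ form the divisor.

\end{document}
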